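\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\fdim}{\dim^*}
\newcommand{\tpt}{\mathbf{2}+\mathbf{2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The number of removable pairs for fractional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bir\'o, Hamburger and P\'or proved that in a poset with $n\geq 3$ points one can
always delete two points and lose at most $1$ in fractional dimension. We show
that there are at least $n/3-5$ pairwise disjoint such pairs, and that the
factor $1/3$ is best possible. All but at most $15$ points belong to such a
pair, but an exceptional point can occur. For large $n$ there are at least $n/2$
such pairs, with equality only for the standard examples.
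\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dimension of posets}
All posets in this paper are finite. The \emph{dimension} $\dim(P)$, defined by
Dushnik and Miller \cite{DM}, is the least number of linear extensions whose
intersection is $P$. Hiraguchi \cite{Hir} showed that deleting a point lowers it
by at most $1$. The Removable Pair Conjecture \cite{Tro} is the statement that,
if $|P|\geq 3$, some two points can be deleted at the same cost. In a stronger
form, attributed to Kelly and Trotter \cite{KT}, one of the two points may be
prescribed.

We write $u\|v$ for incomparable points. The sets of points strictly below and
strictly above $u$ are $D(u)$ and $U(u)$, and adding $u$ to them gives $D[u]$ and
$U[u]$. An incomparable pair $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. It
is \emph{critical} if $D(u)\subseteq D(v)$ and $U(v)\subseteq U(u)$.

\begin{definition}
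A linear extension \emph{reverses} the incomparable pair $(u,v)$ if it puts $v$
below $u$. A set of incomparable pairs is \emph{reversible} if one linear
extension reverses all of them. We write $(u,v)\to(u',v')$ if $u\leq v'$.
\end{definition}

\begin{proposition}[\cite{TM}]\label{prop:cycle}
A set of incomparable pairs is reversible if and only if it contains no directed
cycle of the relation $\to$.
\end{proposition}

A \emph{star} is a set of incomparable pairs with a common tail or a common
head. The relation $\to$ never holds inside a star.

The \emph{standard example} $S_m$ has points $a_1,\ldots,a_m,b_1,\ldots,b_m$, and
its only relations are $a_i<b_j$ for $i\neq j$. In any poset, distinct points
with $a_i\|b_i$ and $a_i<b_j$ for $i\neq j$ form a copy of $S_m$, because
transitivity excludes further relations.

\subsection{Fractional dimension}
A formal combination $\sum\alpha_iL_i$ of linear extensions with $\alpha_i\geq0$
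has \emph{weight} $\sum\alpha_i$. It reverses a pair \emph{$\alpha$ times} if the
coefficients of the extensions reversing that pair add up to $\alpha$. It is an
\emph{f-realizer} if it reverses every incomparable pair at least once; it is
enough to check the critical pairs. The \emph{fractional dimension} $\fdim(P)$ is
the least weight of an f-realizer, with the convention that it is $1$ for a chain.

This parameter is due to Brightwell and Scheinerman \cite{BS}. They showed that
$\fdim(S_m)=m$, that $\fdim(P-x)\geq\fdim(P)-1$, and that interval orders have
fractional dimension less than $4$. From now on a pair $\{x,y\}$ of distinct
points is called \emph{removable} if
\[
\fdim(P-x-y)\geq\fdim(P)-1.
\]
The next theorem confirmed a conjecture from \cite{BS}, and with it answered a
weaker question of Felsner and Trotter \cite{FT}.

\begin{theorem}[Bir\'o, Hamburger and P\'or \cite{BHP}]\label{thm:BHP}
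If $|P|\geq3$, then some pair of points of $P$ is removable.
\end{theorem}

Later work has concerned other parameters. Smith and Trotter \cite{ST} observed
that the proof adapts to fractional local dimension, and Kim et al.\ \cite{Kim}
proved the analogue for the local dimension of posets of height two.

In this paper we strengthen Theorem~\ref{thm:BHP} itself. We prove that a poset
on $n$ points has at least $n/3-5$ pairwise disjoint removable pairs, and that
at most $15$ of its points lie in no removable pair (Theorem~\ref{thm:main}).
For large $n$ it has at least $n/2$ removable pairs, and only the standard
example has exactly that many (Theorem~\ref{thm:count}). Two constructions show
how far one can go. The factor $1/3$ cannot be increased
(Theorem~\ref{thm:third}), and $15$ cannot be replaced by $0$
(Theorem~\ref{thm:bad}). So the fractional version of the Kelly--Trotter
statement is false, but it fails at only boundedly many points of any poset.

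\subsection{Weightings}
We work with the dual linear program.

\begin{definition}
A \emph{weighting} of $P$ is a nonnegative function $w$ on the incomparable
ordered pairs such that every reversible set $F$ has total weight $w(F)\leq1$.
The pairs of positive weight are its \emph{arcs}. A weighting is \emph{optimal}
if its total weight is $\fdim(P)$ and all its arcs are critical.
\end{definition}

By linear programming duality, every weighting has total weight at most
$\fdim(P)$, and every poset other than a chain has an optimal weighting. In a
chain all pairs are removable, so we ignore chains below.

Let $w^+(x)$ and $w^-(x)$ be the total weights of the arcs with tail $x$ and with
head $x$. Let $w[X]$ be the total weight of the arcs with at least one end in
$X$; we abbreviate to $w[x]$ and $w[x,y]$ for one or two points. A weighting of
$P$ restricts to a weighting of each subposet, so for optimal $w$ we have
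\begin{equation}\label{eq:drop}
\fdim(P-X)\geq\fdim(P)-w[X].
\end{equation}
Call $\{x,y\}$ \emph{light} if $w[x,y]\leq1$, and let $\Lambda$ be the graph on
$P$ whose edges are the light pairs. If $w$ is optimal, light pairs are
removable. To find disjoint ones we use the Tutte--Berge formula.

\begin{theorem}[\cite{Ber}]\label{thm:TB}
Every graph $G$ has a vertex set $S$ such that a maximum matching of $G$ has size
$|S|+\sum_C\lfloor|C|/2\rfloor$, where $C$ runs over the components of $G-S$.
\end{theorem}

\section{The existence of many disjoint removable pairs}

Fix an optimal weighting $w$ of $P$. With the convention $\max\emptyset=0$, define
\[
r(u)=w^-(u)-\max_{u'>u}w^+(u'),\qquad \ell(v)=\max_{v'<v}w^-(v')-w^+(v).
\]
The first lemma shows that, apart from light pairs, these numbers describe $P$
in the way that right and left endpoints describe an interval order.

\begin{lemma}\label{lem:potential}
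Let $u$ and $v$ be distinct points.
\begin{enumerate}
\item[(i)] If $u<v$, then $r(u)\leq\ell(v)$.
\item[(ii)] If $r(u)\leq\ell(v)$, then $u<v$ or $\{u,v\}$ is light.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u<v$, then $r(u)\leq w^-(u)-w^+(v)\leq\ell(v)$, which proves (i).

For (ii), suppose $u\not<v$. Choose $u'>u$ and $v'<v$ attaining the maxima in the
definitions of $r(u)$ and $\ell(v)$. If $u'$ or $v'$ does not exist, omit it and
its terms below. Since $D[v]$ and $U[u]$ are disjoint, there is a linear extension
\[
D(v')<v'<D(v)\setminus D[v']<v<R<u<U(u)\setminus U[u']<u'<U(u'),
\]
where $R$ consists of the remaining points. It reverses every arc with tail in
$\{u,u'\}$ or head in $\{v,v'\}$. None of $(u',v)$, $(u',v')$, $(u,v')$ is
critical, as each would force $u<v$. So only $(u,v)$ can be an arc of both kinds.
Taking $w(u,v)=0$ if it is not an arc, we get
\[
w^+(u)+w^+(u')+w^-(v)+w^-(v')-w(u,v)\leq1.
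\]
Therefore
\[
w[u,v]\leq w^+(u)+w^-(u)+w^+(v)+w^-(v)-w(u,v)\leq1+r(u)-\ell(v)\leq1.\qedhere
\]
\end{proof}

Call an arc $(u,v)$ \emph{tame} if $\ell(v)<r(u)$. By
Lemma~\ref{lem:potential}(ii), the ends of any other arc form a light pair.

\begin{lemma}\label{lem:tame}
The tame arcs have total weight at most $4$.
\end{lemma}

\begin{proof}
For $T\subseteq P$, let $F_T$ be the set of tame arcs with tail in $T$ and head
outside $T$. If $(u,v)\to(u',v')$ in $F_T$, then $u\neq v'$, so $u<v'$ and
$r(u)\leq\ell(v')<r(u')$. Hence $F_T$ has no directed cycle, and $w(F_T)\leq1$ by
Proposition~\ref{prop:cycle}. For a uniformly random $T$, each tame arc lies in
$F_T$ with probability $1/4$.
\end{proof}

The linear extension in Lemma~\ref{lem:potential} is due to Bogart \cite{Bog},
and the proof in \cite{BHP} averages two such extensions arising from a copy of
$\tpt$. The random choice in Lemma~\ref{lem:tame} follows the argument for
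interval orders in \cite{BS}. The functions $r$ and $\ell$ allow the two ideas to
be used together in an arbitrary poset.

\begin{lemma}\label{lem:isolated}
For every $S\subseteq P$, the graph $\Lambda-S$ has at most $2|S|+15$ isolated
vertices.
\end{lemma}

\begin{proof}
Let $I$ be the set of these vertices, and assume $|I|\geq2$. For distinct
$x,y\in I$ we have $w[x]+w[y]\geq w[x,y]>1$. Averaging gives
$\sum_{x\in I}w[x]>|I|/2$.

The tame arcs contribute at most $8$ to this sum. Any other arc meeting $I$ joins
a light pair, so its other end is a point $s\in S$ with $w[s]\leq1$. These arcs
contribute at most $|S|$. Hence $|I|/2<|S|+8$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a poset on $n\geq3$ points.
\begin{enumerate}
\item[(i)] All but at most $15$ points of $P$ belong to a removable pair.
\item[(ii)] $P$ has at least $n/3-5$ pairwise disjoint removable pairs. They can
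be chosen so that, for every $j$, deleting any $j$ of them lowers the fractional
dimension by at most $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lem:isolated} with $S=\emptyset$. For (ii), apply
Theorem~\ref{thm:TB} to $\Lambda$, and let $k$ be the number of isolated vertices
of $\Lambda-S$. Every other component $C$ has $\lfloor|C|/2\rfloor\geq|C|/3$. So
$\Lambda$ has a matching of size at least
\[
|S|+\frac{n-|S|-k}{3}=\frac{n+2|S|-k}{3}\geq\frac{n-15}{3}.
\]
The union $X$ of $j$ light pairs has $w[X]\leq j$, and \eqref{eq:drop} applies.
\end{proof}

\section{The minimum number of removable pairs}

Theorem~\ref{thm:main}(i) gives at least $(n-15)/2$ removable pairs. To get the
exact bound, we first show that a poset with few removable pairs is close to a
standard example.

\begin{lemma}\label{lem:near}
There is an absolute constant $c$ with the following property. If $P$ has
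$n\geq3$ points and at most $n/2$ removable pairs, then all but at most $c$ of its
points form a standard example whose pairs $(a_i,b_i)$ are critical in $P$.
\end{lemma}

\begin{proof}
First, $(a,b)$ and $(b,a)$ cannot both be critical. If they were, we could take
an f-realizer of $P-a$ and replace each extension by the average of the two with
$a$ just below and just above $b$. This shows
$\fdim(P)\leq\max\{2,\fdim(P-a)\}$, so all $n-1$ pairs containing $a$ would be
removable.

Fix an optimal weighting $w$. The graph $\Lambda$ has at most $n/2$ edges and at
most $15$ isolated vertices, and a component with $p\geq3$ vertices has at least
$2p/3$ edges. So such components cover at most $45$ points, and all but $60$
points lie in components that are single edges. Discard such an edge if it
contains a point $x$ with $w[x]\leq1/2$, or a point at which the tame arcs weigh
at least $1/6$. Points of the first kind are pairwise adjacent in $\Lambda$, and
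there are at most $48$ of the second kind. So at most $49$ edges are discarded.

Each remaining edge carries an arc of weight more than $1/3$ that is not tame.
Denote these arcs by $e_i=(a_i,b_i)$, $i\in M$, and let $E$ be the set of points
they do not cover. Thus $|E|\leq158$ and $r(a_i)\leq\ell(b_i)$. Write $i\prec j$ if
$\ell(b_i)<r(a_j)$. This is a strict partial order on $M$, and
Lemma~\ref{lem:potential} shows that for $i\neq j$
\begin{equation}\label{eq:prec}
a_j<b_i\quad\text{if and only if}\quad i\not\prec j.
\end{equation}
There is no chain $i\prec j\prec k$, since $\{e_i,e_j,e_k\}$ would be a reversible
set of weight more than $1$.

Take a maximal family of disjoint pairs $i\prec j$. By \eqref{eq:prec}, the indices
outside it give a standard example, so it suffices to bound its size. Suppose it
contains pairs $i_1\prec j_1,\ldots,i_{2N}\prec j_{2N}$, listed with
$\ell(b_{i_p})$ nondecreasing. Then $i_p\prec j_q$ whenever $p\leq N<q$. Let
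$K=4|E|+4$. If $N$ exceeds a suitable absolute constant, the pigeonhole principle
and the bipartite Ramsey theorem give $K$-element sets $I,J\subseteq M$ as
follows, where $A=\{a_i:i\in I\}$ and $B=\{b_j:j\in J\}$.
\begin{itemize}
\item $i\prec j$ for all $(i,j)\in I\times J$.
\item Each point of $E$ is incomparable with all or none of $A$, and with all or
none of $B$.
\item Each of the relations $a_i\|a_j$ and $b_i\|b_j$ holds for all or none of the
pairs $(i,j)\in I\times J$.
\end{itemize}
We will find a light pair $\{a_i,b_j\}$ with $i\in I$ and $j\in J$. This is a
contradiction, because $\{a_i,b_i\}$ is a component of $\Lambda$.

Let $i\in I$ and $j\in J$. Then $i$ is minimal and $j$ is maximal for $\prec$, so
\begin{equation}\label{eq:all}
a_i<b_l\ \text{ for }l\in M\setminus\{i\},\qquad
a_l<b_j\ \text{ for }l\in M\setminus\{j\}.
\end{equation}
Hence $A$ and $B$ are antichains, and no pair $(a_l,a_i)$ or $(b_j,b_l)$ is
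critical. So an arc at $a_i$ is $e_i$, or has the form $(a_i,a_l)$, or meets $E$.
Dually, an arc at $b_j$ is $e_j$, or has the form $(b_l,b_j)$, or meets $E$.

Let $O_i$ consist of $e_i$ and the arcs $(a_i,a_l)$ with $l\notin J$. Let $O_j$
consist of $e_j$ and the arcs $(b_l,b_j)$ with $l\notin I$. Let $F$ be the set of
arcs that meet $A\cup B$ and lie in none of these $2K$ sets. Each arc of $F$ has
exactly one end in $A\cup B$. We split $F$ into $K-2$ classes. For each $z\in E$
there are four stars: the arcs from $z$ to $A$, from $A$ to $z$, from $z$ to $B$,
and from $B$ to $z$. The last two classes are the arcs from $A$ to
$\{a_l:l\in J\}$ and the arcs from $\{b_l:l\in I\}$ to $B$. Let $H$ be a heaviest
class. By duality we may assume that its arcs meet $A$. Let $H_{ij}$ be the set of
arcs of $H$ that avoid $a_i$ and $a_j$.

We claim that $H_{ij}\cup O_i\cup O_j$ is reversible. The relation $\to$ does not
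hold inside any of the three sets, because in each of them all tails are
incomparable with all heads. Let $y$ be the head of an arc of $H_{ij}\cup O_i$.
Then $y\neq a_j$, and $y\|a_i$ by the choice of $I$ and $J$. In particular, $\to$
never leads from $O_i$ to $H_{ij}$. Next, no tail of an arc of $O_j$ is at most
$y$. For a tail $b_l$ with $l\notin I$, this would give $a_i<y$ by \eqref{eq:all}.
For the tail $a_j$, it would give $y\neq b_i$ by \eqref{eq:prec}, and
\[
r(a_i)\leq\ell(b_i)<r(a_j)\leq\ell(y),
\]
so again $a_i<y$, by Lemma~\ref{lem:potential}. Thus $\to$ only leads forward in
the list $H_{ij},O_i,O_j$, and the claim follows.

Choose $i\in I$ and $j\in J$ uniformly at random. The mean of $w(H_{ij})$ is at
least $(1-2/K)\,w(H)\geq w(F)/K$. Therefore
\[
\mathbb E\,w[a_i,b_j]=\mathbb E\bigl(w(O_i)+w(O_j)\bigr)+\frac{w(F)}{K}
\leq\mathbb E\,w(H_{ij}\cup O_i\cup O_j)\leq1,
\]
and some pair $\{a_i,b_j\}$ is light.
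\end{proof}

\begin{theorem}\label{thm:count}
There is an $n_0$ such that every poset on $n\geq n_0$ points has at least $n/2$
removable pairs. Equality holds if and only if the poset is a standard example.
\end{theorem}

\begin{proof}
In $S_m$ the $m$ pairs $\{a_i,b_i\}$ are removable. For $m\geq5$ no other pair is,
because a poset on $2m-2$ points other than $S_{m-1}$ has dimension at most $m-2$
\cite{Hir,BT}.

Now let $P$ have at most $n/2$ removable pairs, with $n$ large. Let
$e_i=(a_i,b_i)$, $i\in M$, be the critical pairs given by Lemma~\ref{lem:near}, and
let $E$ be the set of the other points. We take $c$ to be a positive integer, so
$|E|\leq c$. Choose $J\subseteq M$ of size $2c+3$ such that, for each $z\in E$, the
truth of $a_j<z$ and of $z<b_j$ does not depend on $j\in J$.

Let $w$ be an optimal weighting. Call an arc $(u,v)\neq e_j$ \emph{compatible}
with $j$ if $a_j\not\leq v$ or $u\not\leq b_j$, that is, if it can be reversed
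together with $e_j$. Let $F$ be the set of arcs compatible with some $j\in J$. The
only critical pairs inside the standard example are the $e_i$, and they are not in
$F$. So every arc of $F$ meets $E$, and $F$ is a union of at most $2c$ stars.

Every $(u,v)\in F$ is compatible with all but at most one $j\in J$. To see this,
assume by duality that $a_i\not\leq v$ for some $i\in J$. If $v\in E$, then
$a_j\not\leq v$ for all $j\in J$. If $v=a_l$, then $a_j\not\leq v$ for all
$j\neq l$. Otherwise $v=b_i$ and $u\in E$, so $u\not\leq b_j$ for all $j\in J$.

Let $H\subseteq F$ be a star with $w(H)\geq w(F)/(2c)$. By
Proposition~\ref{prop:cycle}, the pair $e_j$ and the arcs of $H$ compatible with
$j$ form a reversible set. Summing over $j$ gives
\[
\sum_{j\in J}\bigl(1-w(e_j)\bigr)\geq(|J|-1)\,w(H)\geq w(F).
\]
Change the weights of the arcs in $F$ to $0$, and those of the $e_j$, $j\in J$, to
$1$. A reversible set containing such an $e_j$ now contains no other arc, so the
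result is a weighting. Its total has not decreased, so it is optimal. From here
on, $w$, $r$ and $\ell$ refer to this new weighting.

No point $z$ is both the head of one arc and the tail of another. Otherwise we
could pick $j\in J$ with $e_j$ different from both arcs, and get
$a_j\leq z\leq b_j$. Consequently $r(u)\leq0\leq\ell(v)$ for every tail $u$ and
every head $v$. By Lemma~\ref{lem:potential}, every arc joins a light pair, and so
$w[x]\leq1$ for all $x$. A point in no arc would therefore lie in $n-1$ light
pairs. Hence the arcs cover $P$. As there are at most $n/2$ light pairs, the arcs
form a perfect matching and there are no other light pairs. By
Lemma~\ref{lem:potential}(ii), the tail of each arc is below the head of every
other arc. So $P$ is a standard example.
\end{proof}

\section{The sharpness of the factor $1/3$}

The standard examples might suggest that almost all points can always be covered
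by disjoint removable pairs. This fails already in height two.

\begin{theorem}\label{thm:third}
For every $\varepsilon>0$ there are arbitrarily large posets $P$ of height two in
which every family of pairwise disjoint removable pairs has at most
$(1/3+\varepsilon)|P|$ members.
\end{theorem}

\begin{proof}
Let $t\geq4$, and put
\[
p=\frac1{2t-1},\qquad q=\frac{t-1}{2t-1},\qquad \rho=\frac{t}{2t-1}.
\]
Let $\Theta$ be the graph made of two \emph{hubs} joined by $t$ internally
disjoint paths of four edges each. Its $2t$ vertices adjacent to a hub are
\emph{lower}, and its other $t+2$ vertices are \emph{upper}. Give the edges at the
hubs weight $p$ and the other edges weight $q$. The edges at a hub or at a lower
vertex then weigh $\rho$ in total. Since $2\rho-p=\rho+q=1$, for each edge $e$ of
$\Theta$ the edges meeting $e$, including $e$ itself, weigh exactly $1$.

We build a bipartite graph $G$. Take a set $Z$ of $6t$ upper vertices, and attach
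to each a lower vertex of degree one by an edge of weight $q$. For every
$2t$-element set $T\subseteq Z$, add three copies of $\Theta$. Join the lower
vertices of each of these copies to $T$ by a perfect matching, and to some
$2t$-element subset of $Z\setminus T$ by a second perfect matching. The matching
edges have weight $0$. Let $P$ be the poset on the vertices of $G$ in which $u<v$
exactly when $u$ is lower, $v$ is upper, and $uv$ is not an edge. We regard an
edge $uv$ with lower end $u$ as the incomparable pair $(u,v)$, and write $w(uv)$
for its weight.

Let $N=3\binom{6t}{2t}$, and let $A$ be the set of lower vertices of the $N$
copies. Then $|A|=2tN$ and $|P|=(3t+2)N+12t$. We will show that no pair inside $A$
is removable. This suffices, because $|P\setminus A|/|P|\to1/3$ as $t\to\infty$.

We first check that $w$ is a weighting. No edge of positive weight lies on a
$4$-cycle, because $\Theta$ has girth $8$ and two lower vertices of one copy have
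no common neighbor in $Z$. Among the positive edges reversed by a linear extension
$L$, let $u$ be the highest lower end and $v$ the lowest upper end. For each such
edge $u'v'$ we have $v\leq v'<u'\leq u$ in $L$, so $uv$, $uv'$ and $u'v$ are edges.
This forces $u'=u$ or $v'=v$. The edges meeting $uv$ weigh $1$ if $uv$ lies in a
copy, $\rho+q=1$ if it is a matching edge, and $q$ otherwise. So $w$ is a
weighting, and
\[
\fdim(P)\geq\rho|A|+q|Z|.
\]

For an edge $uv$, with $\Gamma$ denoting neighborhoods in $G$, consider linear
extensions
\[
X<v<\Gamma(v)\setminus\{u\}<\Gamma(u)\setminus\{v\}<u<Y,
\]
where $X$ and $Y$ consist of the remaining lower and upper vertices. They reverse
every edge meeting $uv$. Let $L_{uv}$ be the average of two of them that order $X$
oppositely and $Y$ oppositely.

Delete two points $x_1,x_2\in A$, and call the one or two copies containing them
\emph{damaged}. Let $A'$ be the set of surviving lower vertices of damaged copies.
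Each has two neighbors in $Z$, and each vertex of $Z$ has at most two neighbors in
$A'$. By Hall's theorem there is a matching of $A'$ into $Z$. The set $Z'$ of
unmatched vertices of $Z$ has at least $2t$ elements. Put
$\sigma=\binom{|Z'|-1}{2t-1}^{-1}$, and define coefficients $\alpha_e$ as follows.
\begin{itemize}
\item The edges of the matching of $A'$ into $Z$ get $\alpha_e=1$.
\item For each $2t$-element set $T\subseteq Z'$, choose an undamaged copy among the
three belonging to $T$. The edges from this copy to $T$ get $\alpha_e=\sigma$, and
its own edges get $\alpha_e=(1-\sigma)w(e)$.
\item The edges of all other undamaged copies get $\alpha_e=w(e)$.
\end{itemize}
All remaining edges get $\alpha_e=0$. Using $\rho+q=1$, we obtain
\[
\sum_e\alpha_e=\rho(|A|-2)+q|A'|+q|Z'|\leq\fdim(P)-2\rho<\fdim(P)-1.
\]

It remains to see that $\sum\alpha_eL_e$ restricts to an f-realizer of
$P-x_1-x_2$. The coefficients at each vertex of $Z\cup A'$ add up to $1$, so all
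edges at these vertices are reversed. An edge of an undamaged copy is reversed
$\sigma+(1-\sigma)$ times if the copy was chosen, and once otherwise.

A lower vertex has at most two neighbors in $Z$, so it lies in $X$ with total
coefficient at least $6t-2\geq2$. Hence it precedes any given other point with
total coefficient at least $1$. An upper vertex is nonadjacent to at least $t$
lower vertices of an undamaged copy, and the coefficients at each of these add up
to at least $\rho$. So it lies in $Y$ with total coefficient at least
$t\rho\geq2$, and it follows any given other point with total coefficient at least
$1$. This covers all remaining incomparable pairs.
\end{proof}

The argument with $4$-cycles is the one used for projective planes in \cite{BHPT}.

\section{The existence of a point in no removable pair}

We construct a poset $Q$ in which every point is needed for the fractional
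dimension, and then add a point that raises the fractional dimension by $1$. The
poset $Q$ encodes an odd cycle, in the spirit of adjacency posets \cite{FLT}. We
use the theorem that dimension is bounded by a function of the maximum degree of
the comparability graph \cite{FK}.

Let $k\geq9$, and let $C$ be the cycle on $\{-k,\ldots,k\}$ in which $i$ is
adjacent to $i\pm1$ modulo $2k+1$. Let $\mathcal J$ be the family of its $2k+1$
independent sets of size $k$. Each vertex lies in $k$ of them, and $k-2$ of them
contain both $2$ and $-2$. Write $i\rhd j$ if $j$ is equal or adjacent to $i$, or if
$|j|\leq2$ and $|j|<|i|$. Let $Q_0$ have points $a_i,b_i$ for $i\in C$, with the
relations
\[
a_i<b_j\ \text{ if }i\rhd j,\qquad
a_i<a_j\ \text{ if }|j|\leq1\text{ and }|i|\geq|j|+2.
\]
If $a_i<a_j<b_l$, then $|l|\leq|j|+1\leq2$ and $|l|<|i|$. So $Q_0$ is a poset, and
each $a_i<b_i$ is a cover.

For $J\in\mathcal J$, add to $Q_0$ incomparable duplicates $a_i^*$ of $a_i$ and
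$b_i^*$ of $b_i$ for all $i\in J$, and delete the covers $a_i^*<b_i^*$. We call the
resulting relations \emph{old}. Now add the relations $b_i^*<a_i^*$ for $i\in J$,
which we call \emph{turns}. Let $Q_J$ be the transitive closure.

\begin{lemma}\label{lem:turns}
Each $Q_J$ is a poset of dimension at most an absolute constant $d$. If $y\|y'$ in
$Q_0$, then $y\not<y'$ in $Q_J$ for at least $k-2$ sets $J\in\mathcal J$.
\end{lemma}

\begin{proof}
Consider an ascending sequence of old relations and turns. If consecutive turns
occur at $u$ and then at $u'$, then $u\rhd u'$, while $u$ and $u'$ are distinct and
nonadjacent. Hence
\begin{equation}\label{eq:turn}
|u'|\leq2\quad\text{and}\quad|u'|<|u|.
\end{equation}
So no sequence is closed, and $Q_J$ is a poset. If a sequence ends at an index $j$
with $|j|\geq4$, its last turn, if any, is at $j$ or a neighbor of $j$. By
\eqref{eq:turn} it has no earlier turn, so it starts within distance $2$ of $j$.
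Thus, after deleting the at most $28$ points with index in $\{-3,\ldots,3\}$, each
point is comparable with at most $19$ others. The dimension bound follows from
\cite{FK} and Hiraguchi's inequality.

Let $y\|y'$ in $Q_0$. The points $b_i$ are maximal in every $Q_J$, so assume
$y=a_i$. We specify at least $k-2$ sets $J$, and suppose for a contradiction that
some sequence leads from $y$ to $y'$ in $Q_J$. It must contain a turn; let the last
one be at $u$.

If $y'=b_j$ with $|j|\geq3$, take any $J$ containing $j$. Then $u\rhd j$ forces
$u=j$, and this is the only turn by \eqref{eq:turn}. So $i\rhd j$, a contradiction.

Otherwise take any $J$ containing $i$, and require also $-i\in J$ if $|i|=2$. If
$u=i$, then $y<y'$ in $Q_0$. So $u\neq i$, and the independence of $J$ together
with \eqref{eq:turn} gives $|u|<|i|$. If $y'=a_j$, then $|j|\leq1$ and
$|i|>|u|\geq|j|+2$, so again $y<y'$ in $Q_0$. Finally let $y'=b_j$ with $|j|\leq2$.
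As $i\rhd j$ fails, $j\neq i$ and $|j|\geq|i|>|u|$. Since $u\rhd j$, it follows that
$u$ is adjacent to $j$ and that $j=-i$. If $|i|=1$, then $u=0$ is adjacent to
$i\in J$. If $|i|=2$, then $u$ is adjacent to $j\in J$. Both contradict $u\in J$.
\end{proof}

\begin{theorem}\label{thm:bad}
There are arbitrarily large posets of height three with a point that belongs to no
removable pair.
\end{theorem}

\begin{proof}
Take an integer $d\geq2$ as in Lemma~\ref{lem:turns}, let $t\geq2d+3$, and put
$k=9t$. Form $Q$ from $Q_0$ by replacing each $a_i$ and each $b_i$ with an antichain
of $t$ copies $a_i^s$ or $b_i^s$, $1\leq s\leq t$, and deleting the covers
$a_i^s<b_i^s$. Form $P$ by adding a point $x$ that is below every $b_i^s$ and
incomparable with every $a_i^s$.

Give weight $1/k$ to each pair $(a_i^s,b_i^s)$, and weight $3/k=1/(3t)$ to each of
the $3t$ pairs $(x,a_j^s)$ with $|j|\leq1$. We check that this is a weighting. The
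pairs of the first kind reversed by a linear extension $L$ have distinct,
nonadjacent indices, so there are at most $k$ of them. If there are none, $L$
reverses weight at most $1$. If $L$ reverses $(a_i^s,b_i^s)$, then $x<b_i^s<a_i^s$
in $L$, so $L$ reverses no pair $(x,y)$ with $y\geq a_i^s$ in $P$. When $|i|\geq3$,
this excludes all pairs of the second kind. In the remaining case, $L$ reverses at
most three pairs of the first kind and misses at least one of the second kind. So
$L$ always reverses weight at most $1$, and
\begin{equation}\label{eq:lower}
\fdim(P)\geq\frac{t(2k+1)}{k}+1.
\end{equation}

For $J\in\mathcal J$ and $1\leq s\leq t$, map $Q$ to $Q_J$ by sending $a_i^s,b_i^s$
to $a_i^*,b_i^*$ for $i\in J$, and every other point to its original in $Q_0$. This
map preserves strict order. Pull back $d$ linear extensions whose intersection is
$Q_J$, ordering the fibres once in a fixed way and once in the opposite way. Let
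$L_{J,s}$ be the average of these $2d$ linear extensions of $Q$.

Let $z\in Q$. By symmetry we may assume that $z$ is $a_h^t$ or $b_h^t$ for some $h$.
Partition $C-h$ into two sets $J',J''\in\mathcal J$, and consider
\begin{equation}\label{eq:comb}
\frac1k\sum_{s=1}^{t-1}\sum_{J\in\mathcal J}L_{J,s}+L_{J',t}+L_{J'',t}.
\end{equation}
It reverses every pair $(a_i^s,b_i^s)$ other than $(a_h^t,b_h^t)$ at least once.

Let $(y,y')$ be an incomparable pair of $Q$ not of the form $(a_i^s,b_i^s)$. At
least $t-3$ values $s<t$ differ from the superscripts of both points. For these
$s$, the points are mapped to their originals $y_0,y_0'$, and we have $y_0=y_0'$,
$y_0>y_0'$, or $y_0\|y_0'$ in $Q_0$. In each case $L_{J,s}$ reverses $(y,y')$ at
least $1/d$ times for at least $k-2$ sets $J$; the last case is
Lemma~\ref{lem:turns}. So \eqref{eq:comb} reverses $(y,y')$ at least
$(t-3)(k-2)/(kd)\geq1$ times.

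Thus \eqref{eq:comb} restricts to an f-realizer of $Q-z$. With \eqref{eq:lower}
this gives
\[
\fdim(P-x-z)\leq\frac{(t-1)(2k+1)}{k}+2\leq\fdim(P)-1-\frac1k,
\]
so $\{x,z\}$ is not removable.
\end{proof}

Note that the additive constants are not determined here. The largest possible
number of points in no removable pair lies between $1$ and $15$. We also do not
know whether $\lfloor n/3\rfloor$ disjoint removable pairs always exist, or whether
the lower bound of Theorem~\ref{thm:count} holds for every $n\geq3$.

\end{document}
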